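# THE NON-TRIANGULAR QUANTUM POINCARÉ GROUPS IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all non-triangular Lie bialgebra structures on the Poincaré algebra $iso(1,n-1)$, $n\ge 4$. These are the first-order deformations of the Poincaré group, without dilatations, that cannot be obtained by twisting. They fall into four explicit families. For $n=4$ we obtain seven normal forms, which completes Zakrzewski's classification.

All seven, and all the solutions in higher dimension with one stated exception, are realized as locally compact quantum groups. In odd dimension there is a family whose momentum space is the whole anti-de Sitter space.

## 1 Introduction

We classify, in every dimension $n\ge4$, the deformations of the Poincaré group that are not twistings. Our motivation is the work of Aschieri and Castellani [1] on the multiparametric groups $ISO_{q,r}(N)$. There the dilatation can be removed only for $r=1$, where the quantum group is a twist of the classical one. One would like to know which other dilatation-free quantum Poincaré groups exist.

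To first order, a quantum Poincaré group is a Lie bialgebra structure on $iso(1,n-1)$, and every such structure can be quantized [2]. The triangular structures are those produced by twists. They correspond to subalgebras with a nondegenerate 2-cocycle [3]. For simple Lie algebras the non-triangular structures are given by the theorem of Belavin and Drinfeld [4]. We prove the analogous theorem for the Poincaré algebra.

The basic non-triangular example is the $\kappa$-deformation [5], and several of its twists are known [6,7]. Zakrzewski [6] proved that every structure comes from a classical $r$-matrix. For $n=4$ he found all solutions except the non-triangular ones with vanishing Lorentz-Lorentz component, for which he gave examples. The Hopf algebraic classification of Podleś and Woronowicz [8] has a gap at the corresponding place. The case $n=3$ was settled by Stachura [9]. We know of no classification for $n\ge5$.

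The main result is Theorem 3.1. Every non-triangular structure is either a twist of a $\kappa$-deformation along the stabilizer of its preferred vector, or belongs to one of three further families.

The technique is to encode an $r$-matrix by a subalgebra with an open orbit on de Sitter or anti-de Sitter space, together with a 2-cocycle. This combines Drinfeld's theory of Manin pairs [3] with the description of Lagrangian subalgebras used by Stolin [10]. When the Lorentz-Lorentz component vanishes, the link with decompositions of orthogonal algebras is due to Zakrzewski [6]. The subalgebra then defines a Lorentzian Lie group of constant curvature, a subject studied in [11]. The de Sitter momentum space of the $\kappa$-deformation is well known [12], and its $C^*$-algebraic form was constructed in [13]. The new step is the determination of all the subalgebras and cocycles that occur.

Two limitations should be stated. We classify first-order structures, and for $n\ge5$ we do not list the triangular ones.

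In Section 2 we set up the geometric description. The four families are presented in Section 3, and in Section 4 we prove that there are no others. Section 5 treats four dimensions, and Section 6 the operator algebraic realization. The Appendix describes the triangular term of the first family.

## 2 Poincaré bialgebras and their momentum spaces

Let $V$ be a real vector space of dimension $n\ge4$ with a nondegenerate symmetric form, for the moment of any signature. In any such space we put
$$M_{x,y}\,z=\langle y,z\rangle x-\langle x,z\rangle y ,\qquad\text{so that}\qquad [A,M_{x,y}]=M_{Ax,y}+M_{x,Ay}$$
for every skew operator $A$. Let $\mathfrak l=so(V)$ and $\mathfrak g=\mathfrak l\ltimes V$. The translations are written $P_p$, with $[A,P_p]=P_{Ap}$.

We have $\mathfrak g^*=T_V\oplus\mathfrak l^*$, where $T_u(P_p)=\langle u,p\rangle$ and $T_u(\mathfrak l)=0$. With $x\wedge y=x\otimes y-y\otimes x$ and $r^\sharp\xi=(\xi\otimes id)r$, define for $r\in\Lambda^2\mathfrak g$
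$$[[r,r]](\xi,\xi',\xi'')=\sum_{\rm cyclic}\xi''([r^\sharp\xi,r^\sharp\xi']).$$
Let $\Omega\in\Lambda^2V\wedge\mathfrak l$ be given by $\Omega(T_u,T_{u'},\alpha)=\alpha(M_{u,u'})$ for $\alpha\in\mathfrak l^*$.

We use the following result of [6]. Every Lie bialgebra structure on $\mathfrak g$ has the form $\delta(x)=ad_x\,r$ for a unique $r\in\Lambda^2\mathfrak g$, and the $r$ that occur are the solutions of
$$[[r,r]]+\tau\,\Omega=0,\qquad \tau\in\mathbb R. \tag{2.1}$$
The structure is *triangular* if $\tau=0$. We write
$$r=a+b+c,\qquad a\in\Lambda^2V,\qquad b=\sum_\mu P_{e^\mu}\wedge b(e_\mu),\qquad c\in\Lambda^2\mathfrak l, \tag{2.2}$$
where $e_\mu,e^\mu$ are dual bases and $b(\cdot):V\to\mathfrak l$ is linear.

In Lorentzian signature the automorphisms of $\mathfrak g$ are generated by translations, $O(V)$ and dilatations. A dilatation multiplies $\tau$ by a positive number. We can therefore take $\tau=\pm1$ in the non-triangular case, and the remaining automorphisms form $O(V)\ltimes V$.

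Define the Lie algebra $\mathfrak k=\mathfrak l\oplus T_V$ by
$$[A,T_u]=T_{Au},\qquad [T_u,T_{u'}]=\tau M_{u,u'} .$$
For a linear form $\theta$ on a Lie algebra we write $d\theta(x,y)=\theta([x,y])$.

*Theorem 2.1:* the solutions of (2.1) are in bijection with the pairs $(\mathfrak f,\omega)$, where

- $\mathfrak f\subset\mathfrak k$ is a subalgebra with $\mathfrak f+\mathfrak l=\mathfrak k$;
- $\omega$ is a 2-cocycle on $\mathfrak f$ which is nondegenerate on $\mathfrak s=\mathfrak f\cap\mathfrak l$.

If $\mathfrak m$ is the $\omega$-orthogonal of $\mathfrak s$ in $\mathfrak f$, then $c\in\Lambda^2\mathfrak s$ is inverse to $\omega|_{\mathfrak s}$, and
$$\mathfrak m=\{T_u+b(u)\},\qquad a(T_u,T_{u'})=\omega\big(T_u+b(u),\,T_{u'}+b(u')\big). \tag{2.3}$$
The group $O(V)$ acts on pairs by conjugation. Translations fix $\mathfrak f$ and add to $\omega$ the coboundaries $d\theta$ with $\theta|_{\mathfrak s}=0$.

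*Proof:* let $\mathfrak d=\mathfrak k\ltimes\mathfrak k^*$, with the invariant form $(x+\theta,x'+\theta')=\theta(x')+\theta'(x)$. Identify $P_p$ with the functional $A+T_u\mapsto\langle p,u\rangle$ on $\mathfrak k$. Then $\mathfrak g$ is a Lagrangian subalgebra of $\mathfrak d$, and $\mathfrak g^*=T_V\oplus\mathfrak l^*$ is an isotropic complement with $[\mathfrak g,\mathfrak g^*]\subset\mathfrak g^*$. On $\mathfrak g^*$ we have $([\xi,\xi'],\xi'')=\tau\Omega(\xi,\xi',\xi'')$.

The Lagrangian complements of $\mathfrak g$ are the graphs $\{\xi+r^\sharp\xi\}$. On such a graph the trilinear form $([\cdot,\cdot],\cdot)$ equals $[[r,r]]+\tau\Omega$. So the graph is a subalgebra exactly when (2.1) holds.

On the other hand, every Lagrangian subspace of $\mathfrak d$ has the form
$$\{x+\theta:\ x\in\mathfrak f,\ \theta|_{\mathfrak f}=\omega(x,\cdot)\}$$
for a subspace $\mathfrak f\subset\mathfrak k$ and a skew form $\omega$ on $\mathfrak f$. The trilinear form on it is $\sum_{\rm cyclic}\theta''([x,x'])$. It vanishes exactly when $\mathfrak f$ is a subalgebra and $\omega$ is a cocycle.

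An element $x+\theta$ lies in $\mathfrak g$ when $x\in\mathfrak l$ and $\theta|_{\mathfrak l}=0$. Hence the subspace is transversal to $\mathfrak g$ exactly when $\mathfrak f+\mathfrak l=\mathfrak k$ and $\omega|_{\mathfrak s}$ is nondegenerate. Comparing the two descriptions on $\xi=T_u$ and on $\xi\in\mathfrak l^*$ gives (2.3) and the statement on $c$.

Finally, $\exp(ad\,P_p)$ adds $dP_p$ to $\omega$, and $P_p|_{\mathfrak f}$ runs over all the forms vanishing on $\mathfrak s$. $\Box$

For $\tau=\pm1$ let $\hat V=V\oplus\mathbb Rv_0$, with $v_0\perp V$ and $\langle v_0,v_0\rangle=-\tau$. Then $\mathfrak k=so(\hat V)$, with $T_u=-\tau M_{u,v_0}$, and $\mathfrak l$ is the stabilizer of $v_0$. We call the quadric
$$\Sigma=\{v\in\hat V:\ \langle v,v\rangle=-\tau\}$$
the **momentum space**. For $V$ of signature $(-,+,\dots,+)$ it is de Sitter space if $\tau=-1$, and anti-de Sitter space if $\tau=1$. The condition $\mathfrak f+\mathfrak l=\mathfrak k$ says that the orbit of $\mathfrak f$ through $v_0$ is open.

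*Remark 2.1:* since $O(\hat V)$ is transitive on $\Sigma$, we may consider triples $(\mathfrak f,\omega,v)$ with $v\in\Sigma$, up to $O(\hat V)$. In particular we may move $v$ along its $\mathfrak f$-orbit. This changes only $\omega$, by an inner automorphism of $\mathfrak f$.

*Note 2.1:* the dilatation-free group $ISO_{q,r=1}(3,1)$ of [1] has $\tau=0$ and $a=b=0$, and $\mathfrak s$ is a Cartan subalgebra of the Lorentz algebra.

## 3 The four families

From now on $V$ is Lorentzian. Fix $e\in V$ with $\langle e,e\rangle=\tau=\pm1$, and let $E=e^\perp\subset V$. The $\kappa$-deformation is
$$r_e=\sum_\mu P_{e^\mu}\wedge M_{e_\mu,e}.$$

If $e$ is spacelike we write $E=\mathbb Re_+\oplus W\oplus\mathbb Re_-$. Here $e_\pm$ are null, $\langle e_+,e_-\rangle=1$, and $W$ is Euclidean of dimension $n-3$, with orthonormal basis $w_i$. We put
$$H=M_{e_+,e_-},\qquad N_w=M_{w,e_+},\qquad \bar N_w=M_{w,e_-},\qquad P_+=P_{e_+}.$$
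The letter $\mathfrak t$ always denotes an abelian subalgebra of $so(W)$.

*Theorem 3.1:* let $n\ge4$. Up to automorphisms, the non-triangular Lie bialgebra structures on $iso(1,n-1)$ are exactly those defined by the following $r$-matrices. In (I) the vector $e$ is timelike or spacelike. In (II)-(IV) it is spacelike.

**(I)**
$$r=r_e+\rho ,$$
where $\rho\in\Lambda^2(so(E)\oplus\mathbb RP_e)$ and $[[\rho,\rho]]=0$.

**(II)**
$$r=r_e+2H\wedge P_e+P_+\wedge P_w+\rho ,$$
where $w\in W$ is a unit vector, $\mathfrak tw=0$, and $\rho\in\Lambda^2(\mathfrak t\oplus\mathbb RP_e)$.

**(III)**
$$r=r_e+H\wedge P_e+P_+\wedge(\varepsilon M_{e_+,e}+A)+\sum_iP_{w_i}\wedge N_{Sw_i}+\rho ,$$
where $\varepsilon\in\{0,\pm1\}$, $A\in so(W)$ and $S\in End(W)$ satisfy
$$SA-AS=S^2+\varepsilon , \tag{3.1}$$
$\mathfrak t$ commutes with $A$ and $S$, and $\rho\in\Lambda^2(\mathfrak t\oplus\mathbb RP_e\oplus\mathbb RP_+)$.

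**(IV)**
$$r=r_e+\tfrac12H\wedge P_e+P_+\wedge N_w+\rho ,$$
with $w$ and $\rho$ as in (II).

Equation (3.1) is solved in Note 3.1, and the term $\rho$ of (I) is described in the Appendix. The normal forms may overlap. By Theorem 2.1, two of them are isomorphic exactly when their pairs $(\mathfrak f,\omega)$ are related by $O(V)\ltimes V$.

We need some notation in $\mathfrak k$. The vector $\ell=e-\tau v_0$ is null. Put
$$D=-\tau T_e,\qquad Q_u=M_{u,\ell}=T_u+M_{u,e}\quad(u\in E).$$
Then $D\ell=\ell$, and the stabilizer of the line $\mathbb R\ell$ is
$$\mathfrak p_\ell=(\mathbb RD\oplus so(E))\ltimes Q_E .$$
Here $Q_E$ is abelian, $[D,Q_u]=Q_u$, and $[B,Q_u]=Q_{Bu}$ for $B\in so(E)$. Moreover $\mathfrak p_\ell\cap\mathfrak l=so(E)$.

For $\tau=1$ put also
$$\ell'=\tfrac12(e+v_0),\qquad Z=Q_{e_+},\qquad Q_-=Q_{e_-},\qquad Q'=M_{e_+,\ell'}=M_{e_+,e}-\tfrac12Z .$$
The null planes $\Pi={\rm span}(\ell,e_+)$ and $\Pi'={\rm span}(\ell',e_-)$ are in duality. The stabilizer of $\Pi$ is
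$$\mathfrak p_\Pi=\big(gl(\Pi)\oplus so(W)\big)\oplus(\Pi\otimes W)\oplus\mathbb RZ, \tag{3.2}$$
with $gl(\Pi)={\rm span}(D,H,Q_-,Q')$ and $\Pi\otimes W=Q_W\oplus N_W$. The element $D+H$ is the identity of $gl(\Pi)$, and gives the three summands the degrees $0,1,2$. We have $[Q_w,N_{w'}]=\langle w,w'\rangle Z$.

The element $Y=Q_-+\varepsilon Q'$ acts on $\Pi$ by $Ye_+=-\ell$, $Y\ell=\varepsilon e_+$. Hence
$$[Y+A,\ Q_w+N_{Sw}]=Q_{(A-S)w}+N_{(AS+\varepsilon)w}. \tag{3.3}$$

*Proof that (I)-(IV) are solutions.* First take $\rho=0$. Then $c=0$, and $\mathfrak f=\{T_u+b(u)\}$ is, respectively,
$$\begin{array}{ll}
{\rm (I)}&\mathbb RD\oplus Q_E,\\
{\rm (II)}&\mathbb R(D+2H)\oplus Q_E,\\
{\rm (III)}&{\rm span}(D+H,\ Y+A)\oplus U\oplus\mathbb RZ,\qquad U=\{Q_w+N_{Sw}:w\in W\},\\
{\rm (IV)}&{\rm span}(D+\tfrac12H,\ Q_-+N_w)\oplus Q_W\oplus\mathbb RZ .
\end{array} \tag{3.4}$$
These are subalgebras. In (III) this follows from (3.3) and (3.1). In (IV) both $Q_-$ and $N_w$ have eigenvalue $\frac12$ under $D+\frac12H$.

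We have $\omega=0$ except in (II), where $\omega=P_+\wedge P_w$. This is a cocycle, because $D+2H$ has eigenvalue $-1$ on $Q_-$ and $+1$ on $Q_W$. By Theorem 2.1 we obtain a solution $r_0$.

The algebra that carries $\rho$ leaves $r_0$ invariant. This is clear for its Lorentz part. The functional $P_e$, and in (III) also $P_+$, vanishes on $[\mathfrak f,\mathfrak f]$, so these translations fix $(\mathfrak f,\omega)$. Therefore
$$[[r_0+\rho,r_0+\rho]]=[[r_0,r_0]]+[[\rho,\rho]], \tag{3.5}$$
and $[[\rho,\rho]]=0$ in all four cases. $\Box$

*Note 3.1:* by (3.3), equation (3.1) says that $U$ is invariant under $Y+A$.

If $\varepsilon\le0$, then $Y$ has real eigenvalues, while $A$ is semisimple with imaginary eigenvalues and commutes with $Y$. So $U$ is invariant under $Y$ and $A$ separately, and (3.1) reduces to
$$S^2=-\varepsilon,\qquad SA=AS.$$

If $\varepsilon=1$, then ${\rm tr}\,S^k(S^2+1)=0$ for all $k\ge0$. So the eigenvalues of $S$ are $\pm i$, and $n$ is odd. For every polynomial $p$ we have $[p(S),A]=p'(S)(S^2+1)$. Hence the generalized eigenspace $W^+\subset W_{\mathbb C}$ for the eigenvalue $i$ is $A$-invariant, and on it $C=(S-i)(S+i)^{-1}$ satisfies $[C,A]=2iC$.

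Conversely, take an $A$-invariant subspace with $W^+\oplus\overline{W^+}=W_{\mathbb C}$, and any operator $C$ on $W^+$ with $[C,A]=2iC$. Then $C$ is nilpotent, and $S=i(1+C)(1-C)^{-1}$ extends to a real solution. For example, $S$ can be any complex structure commuting with $A$.

## 4 Completeness of the list

Let $(\mathfrak f,\omega)$ be a pair as in Theorem 2.1, with $\tau=\pm1$.

An element $X$ of a Lie algebra $\mathfrak h$ grades it by the real parts of the eigenvalues of $ad\,X$. We write $\mathfrak h^j$ for the part of degree $j$. Every $X$-invariant subspace is graded.

*Lemma 4.1:*

i) A reductive Lie algebra with a nondegenerate 2-cocycle is abelian.

ii) If $\mathfrak h$ is graded by $X\in\mathfrak h$, every 2-cocycle is of the form $\omega_0+d\theta$. Here $\theta$ vanishes on $\mathfrak h^0$, and $\omega_0$ is a cocycle with $\omega_0(\mathfrak h^j,\mathfrak h^k)=0$ unless $j+k=0$.

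*Proof:* i) By Whitehead's lemmas the cocycle is $d\theta$ plus a form on the centre. If the semisimple part is not zero, it contains a nonzero element fixing $\theta$. This element is in the kernel of the cocycle.

ii) The action of $X$ on cochains is homotopic to zero by Cartan's formula, and it is invertible in every nonzero degree. So the components of nonzero degree are exact. $\Box$

*Lemma 4.2:* let $\mathfrak h\subset\mathfrak f$ be a subalgebra containing $\mathfrak s$, graded by one of its elements with all degrees $\ge0$. Suppose that $\mathfrak s=\mathfrak c\oplus N_{W_0}$, with $\mathfrak c\subset so(W)$ of degree zero and $N_{W_0}$ of positive degree. Then $W_0=0$ and $\mathfrak c$ is abelian. The same holds with $\bar N$ in place of $N$.

If moreover $\mathfrak h=\mathfrak f$, then after a translation $\omega$ is pulled back from $\mathfrak f^0$.

*Proof:* write $\omega|_{\mathfrak h}=\omega_0+d\theta$ as in Lemma 4.1. The form $\omega_0$ vanishes when one argument has positive degree. Thus
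$$\omega(N_w,N_{w'})=0,\qquad \omega(A,N_w)=\theta(N_{Aw})\qquad(w,w'\in W_0,\ A\in\mathfrak c).$$
If $W_0\ne0$, choose $0\ne w_0\in W_0$ such that $\theta(N_w)$ is a multiple of $\langle w_0,w\rangle$ on $W_0$. Since $\langle w_0,Aw_0\rangle=0$, the element $N_{w_0}$ lies in the kernel of $\omega|_{\mathfrak s}$. This is excluded.

So $\mathfrak s=\mathfrak c$, which is abelian by Lemma 4.1. Now $\theta$ vanishes on $\mathfrak s$, and the last statement follows from Theorem 2.1. $\Box$

*Lemma 4.3:* $\mathfrak f$ preserves a null line or, if $\tau=1$, a null plane.

*Proof:* since $\mathfrak f$ has an open orbit in $\Sigma$, every $\mathfrak f$-invariant homogeneous polynomial of even degree is proportional to a power of $\langle v,v\rangle$. Hence $\mathfrak f$ preserves no proper nonzero nondegenerate subspace, for the square of the projection on it would be another invariant. If $\mathfrak f$ preserves a degenerate subspace, it preserves its radical and we are done.

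It remains to exclude an irreducible action. We use two known results [14].

- An irreducible subalgebra of $so(1,n)$ is the whole algebra.
- An irreducible subalgebra of $so(2,n-1)$ is conjugate to $so(2,n-1)$; or, for $n=2p+1$, to $u(1,p)$, $su(1,p)$ or $u(1)\oplus so(1,p)$; or, for $n=4$, to the irreducible $so(1,2)$.

The last algebra has dimension $3$ and has no open orbit. The algebra $u(1)\oplus so(1,p)$ has the quartic invariant $|z\cdot z|^2$, where $z\cdot z$ is the complex bilinear form. In the other cases $\mathfrak s$ is $so(1,n-1)$, $u(p)$ or $su(p)$, with $p\ge2$. This contradicts Lemma 4.1. $\Box$

We first treat an **invariant null plane** $\Pi$, so that $\tau=1$. Let $\mathfrak a$ be the image of $\mathfrak f$ in $gl(\Pi)$. Write the base point as
$$v=\xi+x+\pi\in\Pi'\oplus W\oplus\Pi .$$
Since $\langle v,v\rangle=-1$ we have $\xi\ne0$. The space $\mathfrak fv=v^\perp$ projects onto $\hat V/\Pi^\perp\cong\Pi'$, so that
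$$\mathfrak a\,\xi=\Pi'. \tag{4.1}$$
We shall use
$$M_{w,\pi'}\,v=\langle\pi',\xi\rangle w-\langle w,x\rangle\pi'\qquad(w\in W,\ \pi'\in\Pi). \tag{4.2}$$

*Proposition 4.4:* $\mathfrak a$ does not contain $sl(\Pi)$.

*Proof:* suppose it does. Then $\mathfrak f$ contains a copy of $sl_2(\mathbb R)$ mapping onto $sl(\Pi)$. By Malcev's theorem we may conjugate this copy into $gl(\Pi)\oplus so(W)$. Its projection to the compact algebra $so(W)$ is zero. So $sl(\Pi)\subset\mathfrak f$.

Decompose $\mathfrak f$ into isotypic components under $sl(\Pi)$. The component of the two-dimensional type is $\Pi\otimes W_1$ for some $W_1\subset W$. The trivial component lies in $\mathbb R(D+H)\oplus so(W)\oplus\mathbb RZ$ and preserves $W_1$. By (4.2), the square of the projection of $x$ on $W_1^\perp$ is $\mathfrak f$-invariant. Hence $W_1=W$, and then $Z\in\mathfrak f$.

So $\mathfrak f$ is transitive on $\Sigma$, and we may take $v=v_0$ in the notation of Section 3. Then
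$$\mathfrak n\subset\mathfrak s\subset\mathfrak n\oplus\mathbb RH\oplus so(W),\qquad \mathfrak n=\mathbb RM_{e_+,e}\oplus N_W .$$
The algebra $\mathfrak n$ is abelian. With $\mathfrak c=\mathfrak s\cap so(W)$, the subspace $\mathfrak n\oplus\mathfrak c$ has codimension at most one in $\mathfrak s$.

Grade $\mathfrak f$ by $D-H\in sl(\Pi)$, and write $\omega=\omega_0+d\theta$. The elements $Q',N_w,Z,Q_w$ have degrees $-2,-1,0,1$, and $M_{e_+,e}=Q'+\frac12Z$. It follows that $\omega$ vanishes on $\mathfrak n\times\mathfrak n$, and that $\omega_0(A,N_w)=\omega_0(A,Q')=0$ for $A\in\mathfrak c$.

The cocycle identity on $A,Q_{w_i},N_{w_i}$ reads
$$\omega_0(A,Z)=\omega_0(Q_{Aw_i},N_{w_i})+\omega_0(Q_{w_i},N_{Aw_i}).$$
The right-hand side sums to zero over $i$, because $A$ is skew. So $\omega_0(A,Z)=0$, and $\omega(A,y)=\theta([A,y])$ for all $y\in\mathfrak n$.

Choose $0\neq w_0\in W$ such that $\theta(N_w)$ is a multiple of $\langle w_0,w\rangle$. The plane spanned by $M_{e_+,e}$ and $N_{w_0}$ is then $\omega$-orthogonal to $\mathfrak n\oplus\mathfrak c$. Hence it meets the kernel of $\omega|_{\mathfrak s}$, a contradiction. $\Box$

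*Proposition 4.5:* if $\mathfrak a$ is two-dimensional and contains the identity, then $r$ is isomorphic to an element of family (III).

*Proof:* take $X\in\mathfrak f$ acting as the identity on $\Pi$. Conjugating by the unipotent radical of $\mathfrak p_\Pi$, we may assume that $X\in gl(\Pi)\oplus so(W)$. Then $\mathfrak f=\mathfrak f^0\oplus U\oplus\mathfrak f^2$ according to (3.2). Let $\mathfrak c=\mathfrak f\cap so(W)$. By (4.1) the map $\mathfrak a\to\mathfrak a\xi$ is bijective, so
$$(\mathfrak c\oplus U\oplus\mathfrak f^2)\,v=v^\perp\cap\Pi^\perp . \tag{4.3}$$
This space has dimension $\dim W+1$ and projects onto $W$.

Let $W_1$ be the orthogonal complement in $W$ of the projection of $Uv$. By (4.2) it is $\mathfrak c$-invariant. If $x_1$ is the component of $x$ in $W_1$, then (4.3) gives $\mathfrak cx_1=W_1$. Since $\mathfrak cx_1\perp x_1$, we get $W_1=0$.

We can therefore move $v$ by $\exp U$ so that $x=0$. Now $\mathfrak cv=0$ and $Uv=W$. So (4.3) forces $Z\in\mathfrak f$.

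Let $Y\in\mathfrak a$ be nonzero and traceless, scaled so that $Y^2=-\varepsilon$ on $\Pi$, with $\varepsilon\in\{0,\pm1\}$. By (4.1) the line $\Pi\cap\xi^\perp$ is not $Y$-invariant. Choose $e_+$ on this line so that $\ell=-Ye_+$ satisfies $\langle\ell,\xi\rangle=1$. Let $\ell'=\xi$ and $e_-$ be the dual basis of $\Pi'$. Moving $v$ by $\exp\mathbb RZ$, we arrange that $v=\ell'-\frac12\ell$. We are now in the situation of Section 3, with $v=v_0$ and $Y=Q_-+\varepsilon Q'$.

By (4.2), the stabilizer of $v$ is $\mathfrak s=\mathfrak c\oplus(U\cap N_W)$. Lemma 4.2 shows that $U\cap N_W=0$, that $\mathfrak c$ is abelian, and that we may take $\omega$ pulled back from $\mathfrak f^0$. Hence $U=\{Q_w+N_{Sw}\}$ for some $S$.

The projection of $\mathfrak f^0$ to $so(W)$ is solvable, hence abelian. So
$$\mathfrak m={\rm span}(D+H+B,\ Y+A)\oplus U\oplus\mathbb RZ,$$
where $A$, $B$ and $\mathfrak c$ commute with each other. The invariance of $U$ gives (3.1), and shows that $\mathfrak t=\mathfrak c+\mathbb RB$ commutes with $S$.

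Formula (2.3) now gives (III). The term $\rho$ is the sum of $B\wedge P_e$, of $c\in\Lambda^2\mathfrak c$, and of $a\in\mathbb R\,P_e\wedge P_+$. $\Box$

We turn to an **invariant null line**.

*Proposition 4.6:* if $\mathfrak f$ preserves a null line, then $r$ is isomorphic to an element of one of the families (I)-(IV).

*Proof:* the line is not orthogonal to $v_0$, since the orbit is open. So it is spanned by $\ell=e-\tau v_0$, with $e\in V$ and $\langle e,e\rangle=\tau$. From $\mathfrak f\subset\mathfrak p_\ell$ and $\mathfrak f+\mathfrak l=\mathfrak k$ we get
$$\mathfrak p_\ell=\mathfrak f+so(E),\qquad \mathfrak s=\mathfrak f\cap so(E). \tag{4.4}$$
Thus $\mathfrak f$ contains an element $X=D+B$ with $B\in so(E)$, and $\mathfrak h=\mathbb RX\oplus\mathfrak s$ is a subalgebra. We grade $\mathfrak p_\ell$ by $X$. Equation (4.4)  holds degree by degree.

If all the eigenvalues of $B$ are imaginary we put $\beta=0$. Then $Q_E$ has degree $1$ and $\mathbb RD\oplus so(E)$ has degree $0$.

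Otherwise $\tau=1$, and up to $O(E)$ we have $B=\beta H+B_0$, with $\beta>0$ and $B_0\in so(W)$. The degrees are:

| $Z$ | $Q_W$ | $Q_-$ | $N_W$ | $D,\ H,\ so(W)$ | $\bar N_W$ |
|---|---|---|---|---|---|
| $1+\beta$ | $1$ | $1-\beta$ | $\beta$ | $0$ | $-\beta$ |

If $\mathfrak s^0$ contains an element with nonzero $H$-component, we use it to change $X$ so that $\beta=0$. We may therefore assume that $\mathfrak c=\mathfrak s^0$ lies in $so(W)$ whenever $\beta>0$.

By (4.4), every homogeneous part of $Q_E$ whose degree is not $0$ or $\pm\beta$ is contained in $\mathfrak f$.

*The case $\beta\notin\{\frac12,1,2\}$.* Here $\mathfrak f=\mathfrak h\ltimes Q_E$, and no degree of $Q_E$ is opposite to a degree of $\mathfrak f$. By Lemma 4.1, $\omega$ is the sum of a form pulled back from $\mathfrak h$ and of a coboundary $d\theta$ with $\theta|_{\mathfrak h}=0$. A translation removes the coboundary.

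Then $\mathfrak m=Q_E\oplus\mathbb R(T_e+B')$ with $B'\in so(E)$, while $a=0$ and $c\in\Lambda^2so(E)$. Hence $r=r_e+\rho$ with $\rho\in\Lambda^2(so(E)\oplus\mathbb RP_e)$. Equation (3.5) gives $[[\rho,\rho]]=0$. This is family (I).

In the three remaining cases write $\mathfrak s=\bar N_{W_-}\oplus\mathfrak c\oplus N_{W_+}$. For $w\in W_-$ and $w'\in W_+$ we have
$$[\bar N_w,N_{w'}]=\langle w,w'\rangle H+M_{w',w}\in\mathfrak c .$$
So $W_-\perp W_+$. Since $\mathfrak c$ preserves $W_-$, the vector $M_{w',w}\,w=\langle w,w\rangle w'$ lies in $W_-$. Hence one of $W_\pm$ is zero.

Lemma 4.2, applied to $\mathfrak h$ graded by $X$ or by $-X$, now shows that both are zero and that $\mathfrak s=\mathfrak c$ is abelian. The algebra $\mathfrak t=\mathfrak c+\mathbb RB_0$ is solvable, hence abelian.

*The case $\beta=1$.* We have $\mathfrak f^{-1}=\mathfrak s^{-1}=0$, so $\mathfrak f\subset\mathfrak p_\Pi$. By (4.4), $\dim\mathfrak f^0=\dim\mathfrak c+2$. So the image of $\mathfrak f$ in $gl(\Pi)$ is two-dimensional. It contains the identity, which is the image of $X$. Proposition 4.5 gives family (III).

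*The case $\beta=\frac12$.* By (4.4),
$$\mathfrak f=\mathfrak h\oplus\mathbb R(Q_-+N_w)\oplus Q_W\oplus\mathbb RZ$$
for some $w\in W$. Invariance under $\mathfrak h$ gives $\mathfrak tw=0$. All degrees are $\ge0$, so by Lemma 4.2 we may take $\omega$ pulled back from $\mathfrak h$. Formula (2.3) gives
$$r=r_e+\tfrac12H\wedge P_e+P_+\wedge N_w+\rho,\qquad\rho\in\Lambda^2(\mathfrak t\oplus\mathbb RP_e).$$
If $w=0$ this is in family (I). Otherwise a boost $\exp sH$ normalizes $w$, and we get family (IV).

*The case $\beta=2$.* Now $\mathfrak f=\mathfrak h\ltimes Q_E$, where $\mathfrak h$ is abelian of degree zero, and $Q_-,Q_W,Z$ have degrees $-1,1,3$. By Lemma 4.1, after a translation,
$$\omega=\omega_{\mathfrak h}+P_+\wedge P_w$$
with $\omega_{\mathfrak h}\in\Lambda^2\mathfrak h^*$ and $w\in W$. The cocycle condition says that $\mathfrak tw=0$. Formula (2.3) gives family (I) if $w=0$. Otherwise it gives family (II), after a boost. $\Box$

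*End of the proof of Theorem 3.1.* By Lemma 4.3 and Proposition 4.6, we may assume that $\mathfrak f$ preserves a null plane $\Pi$ and no null line. Then $\mathfrak a\subset gl(\Pi)$ is irreducible, and by (4.1) its dimension is at least two. Such a subalgebra either contains $sl(\Pi)$, or is spanned by the identity and a complex structure. Propositions 4.4 and 4.5 complete the proof. $\Box$

## 5 Four dimensions

For $n=4$ we have $W=\mathbb Rw$, with $w$ a unit vector. Put $N=N_w$, and let $J=M_{x,y}$ for an orthonormal spacelike pair $x,y\in E$.

*Theorem 5.1:* every non-triangular Lie bialgebra structure on $iso(1,3)$ is isomorphic to exactly one of the following. The vector $e$ is timelike in line 1 and spacelike in the others.

| | $r-r_e$ | parameters |
|---|---|---|
| 1 | $\gamma\,J\wedge P_e$ | $\gamma\ge0$ |
| 2 | $B\wedge P_e$ | $B=\gamma J$ with $\gamma\ge0$, or $B=\beta H$ with $\beta>0$, or $B=N$ |
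| 3 | $(H+\gamma P_e)\wedge N$ | $\gamma\in\mathbb R$ |
| 4 | $2H\wedge P_e+P_+\wedge P_w$ | |
| 5 | $H\wedge P_e+P_e\wedge P_+$ | |
| 6 | $H\wedge P_e-P_+\wedge M_{e_+,e}+P_w\wedge N+\alpha\,P_e\wedge P_+$ | $\alpha\in\mathbb R$ |
| 7 | $\frac12H\wedge P_e+P_+\wedge N$ | |

*Proof:* in family (I), $\rho$ is the inverse of a nondegenerate cocycle on a subalgebra of $so(E)\oplus\mathbb RP_e$ [3]. By Lemma 4.1 this subalgebra has dimension $0$ or $2$.

If it is abelian of dimension two, it contains $P_e$. The conjugacy classes in $so(E)$ then give lines 1 and 2. If it is not abelian, it is conjugate to ${\rm span}(H+\gamma P_e,N)$. A boost and the reflection in $w$ normalize the coefficient, and we get line 3.

Families (II) and (IV) give lines 4 and 7. In family (III) we have $A=0$, $\mathfrak t=0$, $S^2=-\varepsilon$ and $\rho=\alpha P_e\wedge P_+$. For $\varepsilon=0$ we get line 2 if $\alpha=0$, and line 5 otherwise, using a boost and $e_\pm\mapsto-e_\pm$. For $\varepsilon=-1$ the map $e_\pm\mapsto-e_\pm$ changes the sign of $S$, and we get line 6.

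We show that there are no repetitions. Line 1 is the only one with $\tau=-1$, and line 3 the only one with $c\ne0$. In lines 1, 2, 4 and 5, $\mathfrak f$ has the three-dimensional abelian ideal $Q_E$. In line 6 it is the sum of two non-abelian algebras of dimension two. In line 7, $[\mathfrak f,\mathfrak f]$ is the Heisenberg algebra. These three types are not isomorphic.

When $Q_E\subset\mathfrak f$, the only invariant null line is $\mathbb R\ell$. So in lines 1, 2, 4 and 5 the pair $(e,b(e))$ is determined up to $O(V)$. Lines 4 and 5 differ from line 2 because the class of $\omega$ in $H^2(\mathfrak f)$ is not zero.

In lines 3 and 6, Lemma 4.1 gives $H^2(\mathfrak f)=\Lambda^2(\mathfrak f/[\mathfrak f,\mathfrak f])^*\cong\mathbb R$. Up to a fixed sign, $\gamma$ and $\alpha$ are the coordinates of the class of $\omega$. An isomorphism acts trivially on $H^2(\mathfrak f)$, because it fixes two independent characters of $\mathfrak f$. In line 3 these are the weights on $\mathbb R\ell$ and on $\Pi/\mathbb R\ell$. In line 6 they are the weights on $Z$ and on $Q_w+N$, two operators distinguished by the fact that only the first has square zero. $\Box$

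All lines except the third have $c=0$, and so belong to the case left open in [6]. Together with the triangular solutions of [6], Theorem 5.1 gives all the Poisson-Lie structures on the Poincaré group in four dimensions.

*Note 5.1:* when $c=0$, identify $\mathfrak f$ with $V$ by $u\mapsto T_u+b(u)$. The bracket induced by $r$ on the Minkowski coordinates $x_u=\langle u,\cdot\rangle$ is
$$\{x_u,x_{u'}\}=\omega(u,u')-x_{[u,u']},\qquad [u,u']=b(u)u'-b(u')u .$$
It is quantized by the enveloping algebra of $\mathfrak f$ twisted by $\omega$. Thus in four dimensions the non-triangular quantum Minkowski spaces with $c=0$ come from three types of Lie algebra: $\mathbb R\ltimes\mathbb R^3$, ${\rm aff}(\mathbb R)\oplus{\rm aff}(\mathbb R)$, and an extension of the Heisenberg algebra by a derivation with eigenvalues $1,2,3$.

## 6 Locally compact quantum Poincaré groups

We use three known facts.

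**a)** Let $F,L$ be closed subgroups of a Lie group $K$, with $F\cap L=\{1\}$ and $FL$ of full measure. Then $L$ acts on $L^\infty(K/L)=L^\infty(F)$, and the crossed product
$$\mathcal M=L^\infty(F)\rtimes L$$
is a locally compact quantum group, the bicrossproduct [15]. Its coproduct restricts on $L^\infty(F)$ to that of the group $F$. The unitary $\lambda_g$ is group-like when $g\in L$ normalizes $F$.

**b)** The twist of a locally compact quantum group by a unitary 2-cocycle is again a locally compact quantum group [16].

**c)** The group von Neumann algebra of $\mathbb R^\times\ltimes\mathbb R$ carries a unitary 2-cocycle quantizing the Jordanian $r$-matrix [17].

In our case $L$ is a Lorentz group, and $\mathcal M$ deforms the group von Neumann algebra $L^\infty(V)\rtimes L$ of the Poincaré group.

Write a normal form as $r=r_0+r'$. Here $r'$ consists of $\rho$, of the term $P_+\wedge P_w$ in (II), and of the term $P_+\wedge A$ in (III) when $\varepsilon\le0$. By Note 3.1 the last term can be absorbed in $\rho$. Let $\mathfrak f$ be the algebra (3.4) of $r_0$.

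*Theorem 6.1:* let $r$ be any of the $r$-matrices of Theorem 3.1. If $n\ge5$, exclude family (I) with $\rho$ of type (c) in the Appendix. Then:

i) there are groups $K,F,L$ as in a), with Lie algebras $\mathfrak k,\mathfrak f,\mathfrak l$;

ii) $r'$ exponentiates to a unitary 2-cocycle on the bicrossproduct.

The resulting twist is a locally compact quantum group, which we call the realization of $r$. In particular every line of Theorem 5.1 has a realization.

*Proof:* i) Except in (III) with $\varepsilon=1$, take $K=O(\hat V)$ and $L=O(V)$, so that $K/L=\Sigma$. We need a closed subgroup $F$ acting simply transitively on a subset of full measure containing $v_0$.

In (I), (II) and (IV), $\mathfrak f$ is the sum of a line $\mathbb R(D+\beta H)$ and of an ideal consisting of nilpotent operators. The corresponding unipotent group acts on the affine space $\{v\in\Sigma:\langle v,\ell\rangle=1\}$ with an open orbit of its own dimension. Orbits of unipotent groups are closed and their stabilizers are connected, so this action is simply transitive. The one-parameter group of $D+\beta H$ rescales $\langle v,\ell\rangle$. Let $F$ be generated by these two groups and by $-1$. It is closed, and simply transitive on $\{\langle v,\ell\rangle\ne0\}$.

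In (III), the group $\exp(U\oplus\mathbb RZ)$ is simply transitive on the fibre of $\Sigma\to\Pi'$ over $\ell'$, by (4.2). If $\varepsilon\le0$, then $A=0$ in $r_0$. So the group $\mathfrak a^\times$ of invertible elements of the algebra $\mathfrak a=\mathbb R[Y]\subset End(\Pi)$ preserves $U$. It is simply transitive on an open dense subset of $\Pi'$. Take $F=\mathfrak a^\times\ltimes\exp(U\oplus\mathbb RZ)$.

If $\varepsilon=1$, then $\mathfrak a\cong\mathbb C$ is transitive on $\Pi'\setminus\{0\}$. So $\mathfrak f$ is transitive on $\Sigma$. The simply connected group $F$ of $\mathfrak f$ is then simply transitive on the universal cover of $\Sigma$. Let $K$ be the universal cover of $SO_0(\hat V)$, and $L$ the stabilizer of a lift of $v_0$. The map $F\times L\to K$ is a diffeomorphism.

ii) The Lorentz elements that occur in $\rho$ generate one-parameter groups normalizing $F$. The characters $P_e$ and, in (III), $P_+$ integrate to homomorphisms $F\to\mathbb R$. By a), each of these elements $x$ defines a self-adjoint operator $\hat x$ affiliated with $\mathcal M$, with $e^{is\hat x}$ group-like. Commuting elements give strongly commuting operators. So if $\rho=\sum\rho^{jk}x_j\otimes x_k$ is carried by an abelian algebra, then
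$$\exp\Big(\tfrac i2\sum\rho^{jk}\,\hat x_j\otimes\hat x_k\Big) \tag{6.1}$$
is a unitary 2-cocycle. This covers (III), (IV) and type (a) of the Appendix.

In (II), the form $P_+\wedge P_w$ exponentiates to an $F$-invariant bicharacter of $\exp Q_E$. This extends to a 2-cocycle on $F$, which is a 2-cocycle in $L^\infty(F\times F)$. It is invariant under $\mathfrak t$, so the operators $e^{is\hat x_j}$ remain group-like after twisting by it. We then twist by (6.1). Type (b) of the Appendix is treated in the same way, twisting first by $\rho_2$ and then by $\rho_1$.

There remains line 3 of Theorem 5.1. The elements $H$, $N$ and the reflection in $w$ generate a closed subgroup $\Gamma\cong\mathbb R^\times\ltimes\mathbb R$ of $O(E)$. Let $s:\Gamma\to\mathbb R$ be the boost parameter. Then $g\mapsto\lambda_g\,e^{i\gamma s(g)\hat P_e}$ is a representation of $\Gamma$ by group-like unitaries. By Fell absorption it is a multiple of the regular representation. It therefore extends to a normal homomorphism from the group von Neumann algebra of $\Gamma$ to $\mathcal M$, compatible with the coproducts. The image of the cocycle in c) is the required one. $\Box$

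In the $\kappa$-deformation, the orbit of $\mathfrak f$ is only part of momentum space. The classification shows when this can be avoided.

*Corollary 6.2:* a non-triangular Poincaré bialgebra whose algebra $\mathfrak f$ is transitive on all of $\Sigma$ exists if and only if $n$ is odd. These bialgebras are exactly those of family (III) with $\varepsilon=1$.

*Proof:* we have seen that $\mathfrak f$ is transitive when $\varepsilon=1$. By Note 3.1 this case occurs exactly for odd $n$. In all other cases $\mathfrak f$ preserves a null line. The points of $\Sigma$ orthogonal to this line form a nonempty proper invariant subset. $\Box$

## A The term $\rho$ in family (I)

A solution of $[[\rho,\rho]]=0$ in $\mathfrak z=so(E)\oplus\mathbb RP_e$ is the inverse of a nondegenerate 2-cocycle $\varpi$ on a subalgebra $\mathfrak q\subset\mathfrak z$ [3]. If $e$ is timelike, $\mathfrak z$ is compact, and $\mathfrak q$ is abelian by Lemma 4.1. Thus all Poincaré bialgebras with de Sitter momentum space are abelian twists of the $\kappa$-deformation.

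*Proposition A.1:* let $e$ be spacelike. Up to $O(E)$, the solutions are the following.

(a) $\mathfrak q$ is abelian.

(b) $\rho=\rho_1+\rho_2$, where $\rho_1\in\Lambda^2(\mathfrak t\oplus N_{W^{\mathfrak t}}\oplus\mathbb RP_e)$ and $\rho_2\in\Lambda^2N_{W'}$ is $\mathfrak t$-invariant. Here $W^{\mathfrak t}$ is the subspace fixed by $\mathfrak t$, and $W'$ its orthogonal complement.

(c) $\mathfrak q=\mathfrak q^0\ltimes N_{W_0}$, with $\mathfrak q^0\subset\mathbb RH\oplus so(W)\oplus\mathbb RP_e$ and $1\le\dim W_0\le4$, and $\varpi=\varpi_0+d\theta$. The form $\theta\in N_{W_0}^*$ has an open $\mathfrak q^0$-orbit with abelian isotropy algebra, and $\varpi_0$ is a cocycle on $\mathfrak q^0$ which is nondegenerate on that algebra.

*Proof:* if $\mathfrak q$ preserves no null line in $E$, all its invariant subspaces are nondegenerate. It then acts completely reducibly, so it is reductive, hence abelian. Otherwise we may assume that
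$$\mathfrak q\subset(\mathbb RH\oplus so(W)\oplus\mathbb RP_e)\ltimes N_W .$$

Suppose first that no element of $\mathfrak q$ has an $H$-component. Then $\mathfrak q$ is unimodular, and a unimodular Lie algebra with a nondegenerate 2-cocycle is solvable [18]. So the projection $\mathfrak t$ of $\mathfrak q$ to $so(W)$ is abelian.

After conjugation, a generic element of $\mathfrak q$ has no component in $N_{W'}$. Its kernel and image give $\mathfrak q=\mathfrak q_1\oplus\mathfrak q_2$, with $\mathfrak q_1\subset\mathfrak t\oplus N_{W^{\mathfrak t}}\oplus\mathbb RP_e$ and $\mathfrak q_2\subset N_{W'}$.

By the cocycle identity $\varpi|_{\mathfrak q_2}$ is $\mathfrak t$-invariant. The mixed part of $\varpi$ is a coboundary $d\theta$ with $\theta\in\mathfrak q_2^*$, since $\mathfrak t$ has no fixed vectors in $\mathfrak q_2$. The argument of Lemma 4.2, applied to the kernel of $\varpi|_{\mathfrak q_2}$, shows that this kernel is zero. Conjugation by $\exp y$, with $y\in\mathfrak q_2$, changes $\theta$ by $\pm\varpi(y,\cdot)$. We can therefore make $\theta=0$, and this gives (b).

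Suppose next that some element has $H$-component $1$. We conjugate it into $\mathbb RH\oplus so(W)\oplus\mathbb RP_e$ and grade by it. Then $\mathfrak q=\mathfrak q^0\ltimes N_{W_0}$ and $\varpi=\varpi_0+d\theta$. If $W_0=0$, then $\mathfrak q$ is reductive, and we are in case (a).

Otherwise $N_{W_0}$ is an isotropic ideal. So $\varpi$ is nondegenerate exactly when $\theta$ has an open orbit and $\varpi_0$ is nondegenerate on its isotropy algebra. This algebra lies in $so(W)\oplus\mathbb RP_e$, so it is abelian.

The algebra $\mathfrak q^0\cap(so(W)\oplus\mathbb RP_e)$ is thus transitive on the unit sphere of $W_0$, with abelian isotropy. If the sphere had dimension at least $4$, the homotopy sequence would give $\pi_3=0$ for the corresponding simply connected group. That group would be abelian, which is impossible. Hence $\dim W_0\le4$, and we obtain (c).

Conversely, (a) and (b) are solutions by the argument used for (3.5), and (c) by the nondegeneracy criterion above. $\Box$
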